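\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks,unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathfrak L}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}

\title[Quantum reflections of affine super Yangians]{Quantum Reflections of Affine Super Yangians: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Volkov and Stukopin proved that the affine super Yangians of $\widehat{\mathfrak{sl}}(m|n)$ attached to different parity sequences are related by explicit quantum reflections, which define a groupoid action and respect the coproducts. We give a short proof over $\C[\hbar]$ that does not use the RTT realization. Beyond degree zero, the minimal presentation reduces to two conditions at each vertex and the commutativity of the Cartan generators. A rank-two calculation shows that even and odd reflections preserve these conditions. A single exchange identity recovers the full current presentation, and the reflections give a direct construction of the coproduct for every parity sequence.
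\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
The Yangian of a simple Lie algebra was defined by Drinfeld \cite{Drinfeld85}, who also described it by infinitely many current generators \cite{Drinfeld87}. Levendorskii showed that the generators of degrees zero and one, with finitely many relations, suffice \cite{Levendorskii}. Guay, Nakajima, and Wendlandt shortened his list and used it to construct the coproduct of affine Yangians \cite{GNW}. Kodera computed the action of the braid group on these algebras and proved that it respects the coproduct \cite{Kodera}.

For a Lie superalgebra the current presentation depends on the choice of simple roots, and different choices are connected by odd reflections. In finite type $A$ the resulting Yangians are compared in \cite{Tsymbaliuk,Molev,MS}. Ueda defined the affine super Yangian for the distinguished simple roots and obtained its minimal presentation and coproduct \cite{Ueda}. Odd reflections were lifted to quantum affine superalgebras by Yamane \cite{Yamane}, to quantum toroidal superalgebras by Bezerra and Mukhin \cite{BM}, and to quiver Yangians by Bao \cite{Bao}, who also treats minimal presentations and coproducts. For affine super Yangians they appear in \cite{SV}.

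The closest earlier work is that of Volkov and Stukopin \cite{VS}. Its central theorem constructs normalized quantum odd reflections over $\C[\hbar]$, and its other main results concern the two presentations, the groupoid relations, and the coproduct. The reflections are obtained there from the finite-type Drinfeld--RTT isomorphism of \cite{Tsymbaliuk}, by a calculation with Gauss decompositions and spectral shifts. The current relations are recovered with logarithmic shift operators. The coproduct is transported from the distinguished case, where it rests on Ueda's verification of the relations.

We prove all of these results without those tools. The statements and normalizations are those of \cite{VS}; our contribution is the following three arguments.

Proposition~\ref{prop:redundant} shows that the degree-one relations between root generators of the same sign are redundant. What remains beyond degree zero is a pair of conditions at each vertex, together with commutativity of the Cartan generators. Proposition~\ref{prop:reflection} checks in rank two that a reflection of either parity preserves them. The main result, Theorem~\ref{thm:reflection}, and the groupoid action, Theorem~\ref{thm:groupoid}, follow at once.

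Theorem~\ref{thm:presentations} identifies the minimal and full presentations. The principal step is that the commutators $[h_{i,k},h_{j,d-k}]$, $0\le k\le d$, form an arithmetic progression whose two end terms vanish. This comes from an exchange identity, which also propagates the Serre relations.

Theorem~\ref{thm:coproduct} constructs the coproduct. The difficult relation says that the images of the Cartan generators commute. Their commutator is unchanged by reflections, so only multiples of the null root can occur as weights of its tensor factors. The terms with these weights cancel in pairs.

No theorem about Yangians is quoted. Apart from elementary $\mathfrak{sl}_2$-theory, the only external input is the Serre presentation of $\widehat{\mathfrak{sl}}(m|n)$ for the distinguished simple roots. It is also an input in \cite{VS}, and we need it only in Section~\ref{sec:coproduct}. The earlier sections use no restriction on $m,n$ other than $m+n\ge5$. Borrowed arguments are credited where they occur.

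\section{Notation and cyclic root data}\label{sec:notation}
For homogeneous elements of a superalgebra we write
\[
[a,b]=ab-(-1)^{|a||b|}ba,\qquad \{a,b\}=ab+(-1)^{|a||b|}ba.
\]
The operator $\ad a=[a,\cdot\,]$ is a superderivation of the product, and hence of both operations. Tensor products are multiplied with the usual sign rule.

Let $m,n\ge2$ be distinct, and put $N=m+n\ge5$ and $I=\Z/N\Z$. A \emph{parity sequence} is an $N$-periodic sequence $p=(p_a)_{a\in\Z}$ with $m$ zeros and $n$ ones in each period. Set $\sigma_a=(-1)^{p_a}$ and $\epsilon_i=\sigma_i\sigma_{i+1}$. A vertex $i\in I$ is even if $\epsilon_i=1$ and odd otherwise. The lattice $Q=\bigoplus_{i\in I}\Z\alpha_i$ and the space $V=\C\otimes Q$ carry the symmetric form $(\alpha_i,\alpha_j)=b_{ij}$, where
\[
b_{ii}=\sigma_i+\sigma_{i+1},\qquad b_{i,i+1}=b_{i+1,i}=-\sigma_{i+1},
\]
and the other entries are zero. The null root $\delta=\sum_i\alpha_i$ is orthogonal to $V$. If $j$ and $l$ are the two neighbors of $i$, in either order, then
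\begin{equation}\label{eq:signs}
b_{ij}^2=1,\qquad b_{il}=\epsilon_ib_{ij},\qquad b_{ii}+b_{ij}=-\epsilon_ib_{ij},\qquad \epsilon_ib_{ii}=b_{ii}.
\end{equation}
If $i\ne j$, one of the neighbors of $i$ is neither equal nor adjacent to $j$, because $N\ge5$. Therefore
\begin{equation}\label{eq:separation}
(\lambda,\alpha_i)=1\quad\text{and}\quad(\lambda,\alpha_j)=0\qquad\text{for some }\lambda\in V.
\end{equation}

Let $s_i$ be the permutation of $\Z$ that interchanges $a$ and $a+1$ for all $a\equiv i\pmod N$, and put $s_ip=p\circ s_i$. We identify the root lattice of $p'=s_ip$ with $Q$ by
\begin{equation}\label{eq:new-base}
\alpha'_i=-\alpha_i,\qquad \alpha'_{i\pm1}=\alpha_{i\pm1}+\alpha_i,\qquad \alpha'_j=\alpha_j\quad\text{otherwise}.
\end{equation}
This identification preserves the form and $\delta$. If $\sum n_j\alpha_j=\sum n'_j\alpha'_j$, then
\begin{equation}\label{eq:coordinates}
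n'_i=n_{i-1}+n_{i+1}-n_i,\qquad n'_j=n_j\quad(j\ne i).
\end{equation}

\section{Presentations and frames}\label{sec:presentations}
\begin{definition}\label{def:full}
The $\C[\hbar]$-superalgebra $Y^D(p)$ has even generators $h_{i,r}$ and generators $x^\pm_{i,r}$ of the parity of $i$, for $i\in I$ and $r\ge0$. The relations are
\begin{gather}
[h_{i,r},h_{j,s}]=0,\label{eq:hh}\\
[h_{i,0},x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s},\label{eq:weight}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\label{eq:mixed}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\tfrac\hbar2b_{ij}\{h_{i,r},x^\pm_{j,s}\},\label{eq:hx}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac\hbar2b_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\},\label{eq:xx}\\
[x^\pm_{i,r},x^\pm_{j,s}]=0\qquad(b_{ij}=0),\label{eq:quadratic}\\
[x^\pm_{i,r},[x^\pm_{i,s},x^\pm_{j,r'}]]+[x^\pm_{i,s},[x^\pm_{i,r},x^\pm_{j,r'}]]=0\qquad(i,j\text{ adjacent}),\label{eq:cubic}\\
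[[x^\pm_{i-1,r},x^\pm_{i,0}],[x^\pm_{i,0},x^\pm_{i+1,s}]]=0\qquad(i\text{ odd}).\label{eq:quartic}
\end{gather}
Relation \eqref{eq:quadratic} includes the case in which $i=j$ is odd.
\end{definition}

We abbreviate
\[
e_i=x^+_{i,0},\qquad f_i=x^-_{i,0},\qquad h_i=h_{i,0},\qquad t_i=h_{i,1}-\tfrac\hbar2h_i^2;
\]
the element $t_i$ is denoted $\widetilde h_{i,1}$ in \cite{VS}. For $\lambda=\sum\lambda_i\alpha_i\in V$, put $h_\lambda=\sum\lambda_ih_i$ and $t_\lambda=\sum\lambda_it_i$. Given \eqref{eq:weight}, the case $r=0$ of \eqref{eq:hx} is equivalent to
\begin{equation}\label{eq:shift}
[t_\lambda,x^\pm_{j,s}]=\pm(\lambda,\alpha_j)x^\pm_{j,s+1}.
\end{equation}
By \eqref{eq:shift} and \eqref{eq:mixed}, the elements $e_i,f_i,t_i$ generate $Y^D(p)$.

The \emph{degree-zero relations} are those relations of Definition~\ref{def:full} that contain only the $e_i,f_i,h_i$. They imply, for a vertex $i$ of either parity with neighbors $j$ and $l$, that
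\begin{equation}\label{eq:serre}
[e_i,e_i]=0,\qquad[e_i,[e_i,e_j]]=0,\qquad[[e_l,e_i],[e_i,e_j]]=0.
\end{equation}
Indeed, for even $i$ the last bracket equals $-\frac12(\ad e_i)^2[e_l,e_j]$.

\begin{definition}\label{def:minimal}
The superalgebra $Y^{\min}(p)$ has generators $h_{i,r},x^\pm_{i,r}$ with $r\le1$. We impose the degree-zero relations, \eqref{eq:hh} and \eqref{eq:weight} for $r,s\le1$, \eqref{eq:mixed} for $r+s\le1$, and \eqref{eq:hx} and \eqref{eq:xx} for $r=s=0$.
\end{definition}

These are the two presentations of \cite{VS}. We shall work with a shorter list of conditions.

\begin{definition}\label{def:frame}
A \emph{frame} of type $p$ in an associative $\C[\hbar]$-superalgebra $A$ consists of elements $e_j,f_j,h_j$ of the above parities that satisfy the degree-zero relations, and even elements $t_j$ that commute with all $h_i$, such that for all $j\in I$ and $\lambda\in V$,
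\begin{gather}
[t_\lambda,e_j]=[t_\lambda,f_j]=0\qquad\text{if }(\lambda,\alpha_j)=0,\tag{F1}\label{F1}\\
[[t_\lambda,e_j],f_j]=(\lambda,\alpha_j)\bigl(t_j+\tfrac\hbar2h_j^2\bigr).\tag{F2}\label{F2}
\end{gather}
The frame is \emph{commutative} if the $t_j$ commute with one another.
\end{definition}

The elements $e_j,f_j,h_j,t_j$ of $Y^{\min}(p)$ form a commutative frame, which we denote by $\FF_p$.

\section{Comparison of the presentations}\label{sec:comparison}

\subsection{Relations that hold in every frame}
Consider a frame in $A$ and put $h_{j,1}=t_j+\frac\hbar2h_j^2$. By \eqref{F1}, there are unique elements $\dot e_j,\dot f_j$ with
\[
[t_\lambda,e_j]=(\lambda,\alpha_j)\dot e_j,\qquad[t_\lambda,f_j]=-(\lambda,\alpha_j)\dot f_j\qquad(\lambda\in V).
\]
They have the same weights under the $h_i$ as $e_j$ and $f_j$, and
\begin{equation}\label{eq:h1e}
[h_{j,1},e_i]=b_{ij}\bigl(\dot e_i+\tfrac\hbar2\{h_j,e_i\}\bigr).
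\end{equation}
Applying $\ad t_\lambda$ to $[e_i,f_j]=\delta_{ij}h_i$ gives $(\lambda,\alpha_i)[\dot e_i,f_j]=(\lambda,\alpha_j)[e_i,\dot f_j]$. Hence, by \eqref{F2} for $i=j$ and by \eqref{eq:separation} for $i\ne j$,
\begin{equation}\label{eq:mixed-one}
[\dot e_i,f_j]=[e_i,\dot f_j]=\delta_{ij}h_{i,1}.
\end{equation}

Reversing the product of $A$, without signs, replaces $[a,b]$ by $[b,a]$ and $\{a,b\}$ by $\{b,a\}$. By \eqref{eq:mixed-one}, the family $(f_j,e_j,h_j,t_j)$ is a frame in the reversed algebra. We call it the \emph{opposite frame}. It allows us to treat only the positive root generators.

\begin{proposition}\label{prop:redundant}
In every frame, the elements $x^+_{j,1}=\dot e_j$ and $x^-_{j,1}=\dot f_j$ satisfy \eqref{eq:xx} for $r=s=0$. Consequently every commutative frame of type $p$ in $A$ is the image of $\FF_p$ under a unique homomorphism $Y^{\min}(p)\to A$.
\end{proposition}

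\begin{proof}
We must show that
\begin{equation}\label{eq:xx-one}
[\dot e_i,e_j]-[e_i,\dot e_j]=\tfrac\hbar2b_{ij}\{e_i,e_j\}.
\end{equation}
If $i$ and $j$ are distinct and nonadjacent, apply $\ad t_\lambda$ to $[e_i,e_j]=0$; by \eqref{eq:separation}, both brackets on the left vanish. If $i=j$ is odd, both sides are zero.

Now let $j,l$ be the neighbors of $i$, and put $b=b_{ij}$, $\epsilon=\epsilon_i$, and $E=[e_i,e_j]$. By \eqref{eq:signs} and \eqref{eq:serre},
\begin{equation}\label{eq:E}
[e_i,E]=0,\qquad[f_i,E]=-\epsilon b\,e_j,\qquad[h_i,E]=-\epsilon bE,\qquad[h_l,E]=\epsilon bE.
\end{equation}
Apply $\ad\dot f_l$ to $[[e_l,e_i],E]=0$. By \eqref{eq:mixed-one} the result is $[[h_{l,1},e_i],E]=0$, which by \eqref{eq:h1e} and \eqref{eq:E} reads
\begin{equation}\label{eq:key}
[\dot e_i,E]=-\hbar\epsilon b\,e_iE.
\end{equation}
Bracket \eqref{eq:key} on the right with $f_j$. Since $[E,f_j]=-be_i$, we get $[\dot e_i,e_i]=-\hbar\epsilon b\,e_i^2$. For even $i$ this is the diagonal case of \eqref{eq:xx-one}:
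\begin{equation}\label{eq:diagonal}
[\dot e_i,e_i]=\tfrac\hbar2b_{ii}e_i^2.
\end{equation}
Next apply to \eqref{eq:key} the superderivation $-\epsilon\ad f_i$, which sends $e_i,\dot e_i,E$ to $h_i,h_{i,1},be_j$. This gives
\[
[h_{i,1},E]+\epsilon b[\dot e_i,e_j]=-\hbar\epsilon b\,h_iE-\hbar e_ie_j.
\]
On the other hand, the definition of $h_{i,1}$ gives
\[
[h_{i,1},E]=b_{ii}[\dot e_i,e_j]+b[e_i,\dot e_j]-\hbar\epsilon b\,h_iE-\tfrac\hbar2E.
\]
Since $b_{ii}+\epsilon b=-b$ and $2e_ie_j-E=\{e_i,e_j\}$, these two equations yield \eqref{eq:xx-one}.

A commutative frame thus satisfies every relation of Definition~\ref{def:minimal}. The resulting homomorphism is unique because $\FF_p$ generates $Y^{\min}(p)$.
\end{proof}

\subsection{An exchange identity}
Let $\kappa\in\C[\hbar]$. We say that a pair $(a,a')$ of even elements is \emph{$\kappa$-linked} to a sequence $(x_r)_{r\ge0}$ if
\[
[a',x_r]-[a,x_{r+1}]=\kappa\{a,x_r\}\qquad(r\ge0).
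\]
On expressions that depend on indices $k,r,s$, let $w,u,v$ be the commuting operators that raise $k,r,s$, respectively, by one.

\begin{lemma}\label{lem:exchange}
Suppose that the pairs $(a_k,a_{k+1})$ and $(a_{k+1},a_{k+2})$ are $\kappa$-linked to $(x_r)$ and $\kappa'$-linked to $(y_s)$. Let $W_{r,s}$ be a product, in any order, of $x_r$, $y_s$, and fixed elements commuting with $a_k,a_{k+1},a_{k+2}$. Then
\begin{equation}\label{eq:exchange}
(w-u-\kappa)(w-v-\kappa')\,a_kW_{r,s}=(w-u+\kappa)(w-v+\kappa')\,W_{r,s}a_k.
\end{equation}
The same holds for $\C[\hbar,u,v]$-linear combinations of such products.
\end{lemma}

\begin{proof}
The hypothesis on $(x_r)$ says that $(w-u-\kappa)a_kx_r=(w-u+\kappa)x_ra_k$, and that the same holds with $k+1$ in place of $k$. Use this rule and its analogue for $(y_s)$ to move $a_k$ through the product from left to right.
\end{proof}

\subsection{The current relations}
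As in \cite{Levendorskii,GNW,Ueda,VS}, we raise current indices with the operators $\ad t_\lambda$ and study each vertex with the help of a neighbor. Lemma~\ref{lem:exchange} replaces the higher shift operators of those papers.

\begin{theorem}\label{thm:presentations}
The natural homomorphism $Y^{\min}(p)\to Y^D(p)$ is an isomorphism.
\end{theorem}

\begin{proof}
Both algebras are generated by the $e_i,f_i,t_i$. It therefore suffices to extend a commutative frame to a family satisfying Definition~\ref{def:full}. Choose $\mu$ with $(\mu,\alpha_j)=1$ and put $x^\pm_{j,r}=(\pm\ad t_\mu)^rx^\pm_{j,0}$. Since the $t_\lambda$ and $h_\lambda$ all commute, \eqref{eq:weight} and \eqref{eq:shift} hold. Put
\[
H^i_{r,s}=[x^+_{i,r},x^-_{i,s}],\qquad h_{i,k}=H^i_{k-1,1}\quad(k\ge1).
\]
For $k=1$ this agrees with \eqref{eq:mixed-one}.

\smallskip
\emph{Step 1: root generators at distinct vertices.}
Let $i\ne j$. For $\lambda$ as in \eqref{eq:separation}, the derivation $\ad t_\lambda$ raises the current index at $i$, up to sign, and kills the root generators at $j$. Hence \eqref{eq:mixed}, \eqref{eq:xx}, and \eqref{eq:quadratic} for $i\ne j$ follow from their cases $r=s=0$. In the same way we obtain \eqref{eq:cubic} for $r=s=0$ and every $r'$. The derivations $\ad t_{i-2}$ and $\ad t_{i+2}$ raise $r$ and $s$ separately in \eqref{eq:quartic}, which therefore holds as well.

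\smallskip
\emph{Step 2: the mixed relations.}
Let $i\ne j$ and $\kappa=\hbar b_{ij}/2$. Apply to \eqref{eq:xx} the adjoint action of a root generator of the opposite sign at $i$. We find that
\begin{equation}\label{eq:links}
\begin{aligned}
&(H^i_{r,s},H^i_{r+1,s})\text{ is $\kappa$-linked to }x^+_{j,\bullet},\\
&(H^i_{r,s},H^i_{r,s+1})\text{ is $(-\kappa)$-linked to }x^-_{j,\bullet}.
\end{aligned}
\end{equation}
We prove by induction on $d$ that, for all $i\ne j$,
\begin{equation}\label{eq:induction}
H^j_{r,s}=h_{j,d},\qquad[h_{i,r},h_{j,s}]=0\qquad(r+s=d).
\end{equation}
This is known for $d\le1$. Let $d\ge2$. For $k<d$, the pair $(h_{i,k},h_{i,k+1})$ equals $(H^i_{k,0},H^i_{k,1})$. It also equals $(H^i_{k-1,1},H^i_{k,1})$ if $k\ge1$, and $(H^i_{0,0},H^i_{1,0})$ if $k=0$. Thus it has both properties in \eqref{eq:links}. For $k\le d-2$, Lemma~\ref{lem:exchange} with $a_k=h_{i,k}$, $W=H^j$, and $\kappa'=-\kappa$ gives
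\[
\bigl((w-u)(w-v)-\kappa^2\bigr)[h_{i,k},H^j_{r,s}]=\kappa(u-v)\{h_{i,k},H^j_{r,s}\}.
\]
Take $s=0$ and $r=d-2-k$. The right side and the term with $\kappa^2$ vanish by induction. With $M_k=[h_{i,k},h_{j,d-k}]$, what remains is
\begin{equation}\label{eq:progression}
M_{k+2}-2M_{k+1}+M_k=0\qquad(0\le k\le d-2).
\end{equation}
By \eqref{eq:weight}, $M_0=M_d=0$. Hence all $M_k$ vanish. In particular, for $r+s=d-1$,
\[
0=M_1=[t_i,H^j_{r,s}]=b_{ij}\bigl(H^j_{r+1,s}-H^j_{r,s+1}\bigr).
\]
Taking $i$ adjacent to $j$ completes the proof of \eqref{eq:induction}. We have now proved \eqref{eq:mixed}, and also \eqref{eq:hh} and \eqref{eq:hx} for $i\ne j$. By \eqref{eq:mixed} and \eqref{eq:shift}, every $t_\lambda$ commutes with every $h_{i,r}$.

\smallskip
\emph{Step 3: Cartan generators at one vertex.}
For even $i$, the bracket of \eqref{eq:diagonal} with $x^-_{i,r}$ is \eqref{eq:hx} with $j=i$, $s=0$, and the positive sign. For odd $i$, the bracket of $e_i^2=0$ with $x^-_{i,r}$ gives $[h_{i,r},x^+_{i,s}]=0$ for $s=0$. In both cases $\ad t_\lambda$ raises $s$. This proves \eqref{eq:hx} for $j=i$, the negative sign being supplied by the opposite frame. The derivation of \eqref{eq:progression} now applies to $j=i$, and gives \eqref{eq:hh} by induction on $r+s$.

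\smallskip
\emph{Step 4: two root generators at one vertex.}
Let $W_{r,s}$ be one of the following, taken with the positive sign: the left side of \eqref{eq:quadratic} for odd $i=j$; the difference of the two sides of \eqref{eq:xx} for even $i=j$; or the left side of \eqref{eq:cubic} with $r'$ fixed. In each case $W_{r,s}=W_{s,r}$ and $W_{0,0}=0$. Choose a neighbor $l\ne j$ of $i$. In the third case all $h_{l,k}$ commute with $x^+_{j,r'}$, by Step~1.

Let $S$ be the space of polynomials $P\in\C[u,v]$ with $(PW)_{0,0}=0$. It contains $1$. Since $\ad t_l$ acts on $W$ as $b_{li}(u+v)$, it is stable under multiplication by $u+v$. For $P\in S$, apply \eqref{eq:exchange} to $PW$, with $a_k=h_{l,k}$, $\kappa=\kappa'=\hbar b_{li}/2$, and $k=r=s=0$. Only the terms containing $uv$ survive, so
\[
0=[h_l,(uvPW)_{0,0}]=2b_{li}(uvPW)_{0,0}.
\]
Thus $S$ is also stable under multiplication by $uv$, and contains all symmetric polynomials. Taking $P=u^rv^s+u^sv^r$ gives $W_{r,s}=0$. The opposite frame gives the negative relations. Finally, \eqref{eq:xx} for odd $i=j$ follows from \eqref{eq:quadratic}.
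\end{proof}

From now on both algebras are denoted by $Y(p)$. This algebra is graded by $Q$, with $x^\pm_{i,r}$ of weight $\pm\alpha_i$.

\section{The loop superalgebra and reflections in degree zero}\label{sec:degree-zero}
Let $\LL(p)$ be the complex Lie superalgebra defined by the degree-zero relations. Let
\[
\g=\mathfrak{sl}(m|n)[z,z^{-1}]\oplus\C c,\qquad
[xz^r,yz^s]=[x,y]z^{r+s}+r\delta_{r+s,0}\operatorname{str}(xy)c,
\]
with $c$ central. Order a homogeneous basis of $\C^{m|n}$ so that its parities are $p_1,\ldots,p_N$, and extend the off-diagonal matrix units by $E_{a+kN,b+lN}=E_{ab}z^{l-k}$. For a product $\pi$ of the permutations $s_i$, the elements
\begin{equation}\label{eq:matrix-units}
e^\pi_j=E_{\pi(j),\pi(j+1)},\qquad f^\pi_j=\sigma_{\pi(j)}E_{\pi(j+1),\pi(j)},\qquad h_j^\pi=[e^\pi_j,f^\pi_j]
\end{equation}
are the Chevalley generators of $\g$ for the reordered periodic basis. They satisfy the degree-zero relations of type $p\circ\pi$. Taking $\pi=1$ gives a homomorphism $\LL(p)\to\g$.

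The idea of cutting the cyclic diagram comes from \cite{VS}. We need it only for Lie superalgebras.

\begin{lemma}\label{lem:cut}
For $J\subsetneq I$, the map $\LL(p)\to\g$ is injective on the subalgebra generated by the $e_j,f_j$ with $j\in J$.
\end{lemma}

\begin{proof}
We may take $J=\{k+1,\ldots,k+N-1\}$. For $k<a<b\le k+N$, let $e_{ab}$ be the iterated bracket of $e_a,\ldots,e_{b-1}$ in this order. It does not depend on the placement of the brackets, because generators at distinct nonadjacent vertices supercommute. If $a\le j<b$, group together the factors with indices in $\{j-1,j,j+1\}$; then \eqref{eq:serre} gives $[e_j,e_{ab}]=0$. For the other $j\in J$, the bracket $[e_j,e_{ab}]$ is $e_{a-1,b}$, $\pm e_{a,b+1}$, or zero. So the $e_{ab}$ span the subalgebra generated by the $e_j$, $j\in J$. By the Jacobi identity, the subalgebra in the statement is spanned by the $e_{ab}$, their negative analogues, and the $h_j$, $j\in J$. The images of these elements in $\g$ are linearly independent.
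\end{proof}

For a family $(e_j,f_j,h_j)$ that satisfies the degree-zero relations of type $p$, define its reflection $r_i$ at a vertex $i$ by
\begin{equation}\label{eq:classical-reflection}
\begin{aligned}
e'_{i-1}&=[e_{i-1},e_i],&\quad e'_i&=\sigma_if_i,&\quad e'_{i+1}&=[e_i,e_{i+1}],\\
f'_{i-1}&=\sigma_i[f_i,f_{i-1}],&f'_i&=\sigma_{i+1}e_i,&f'_{i+1}&=\sigma_{i+1}[f_{i+1},f_i].
\end{aligned}
\end{equation}
The other $e_j,f_j$ are unchanged, and $h'_j=h_{\alpha'_j}$ for all $j$.

\begin{proposition}\label{prop:classical}
The reflected family satisfies the degree-zero relations of type $s_ip$. On such families $r_ir_i$ is the identity, $r_ir_j=r_jr_i$ for nonadjacent $i,j$, and $r_ir_jr_i=r_jr_ir_j$ for adjacent $i,j$. In the adjacent case, reflecting at $i$ and then at $j$ places $e_j,f_j$ at the vertex $i$.
\end{proposition}

\begin{proof}
We have $[E_{ab},E_{bc}]=E_{ac}$ for pairwise incongruent $a,b,c$. Hence $r_i$ takes the family \eqref{eq:matrix-units} for $\pi$ to the family for $\pi s_i$, and all the assertions hold in $\g$. Each of them is a set of Lie identities involving at most four vertices apiece. Since $N\ge5$, Lemma~\ref{lem:cut} shows that they hold in $\LL(p)$, and therefore for every family.
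\end{proof}

\section{Quantum reflections}\label{sec:reflections}

\subsection{Reflection of a frame}
Let $\FF$ be a frame of type $p$, and let $i$ be any vertex. Define $r_i\FF$ by \eqref{eq:classical-reflection} and
\begin{equation}\label{eq:new-t}
t'_\lambda=t_\lambda+\hbar(\lambda,\alpha_i)q_i,\qquad
q_i=\tfrac12\{f_i,e_i\}=\epsilon_i\bigl(e_if_i-\tfrac12h_i\bigr),
\end{equation}
so that $t'_j=t'_{\alpha'_j}$. This correction appears in \cite{Kodera} at even vertices and in \cite{VS} at odd ones. The two verifications of \eqref{F2} below are super versions of the calculations by which Kodera finds the images of the $h_{j,1}$.

\begin{proposition}\label{prop:reflection}
The family $r_i\FF$ is a frame of type $s_ip$. Moreover, $r_ir_i\FF=\FF$ and
\begin{equation}\label{eq:invariance}
[t'_\lambda,t'_\mu]=[t_\lambda,t_\mu]\qquad(\lambda,\mu\in V).
\end{equation}
\end{proposition}

\begin{proof}
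Write $q=q_i$ and $\epsilon=\epsilon_i$. The element $q$ commutes with all $h_j$ and is the same for the opposite frame. The Leibniz rule gives
\begin{equation}\label{eq:q}
[q,e_i]=-\tfrac12\{h_i,e_i\},\qquad
\tfrac12[\{h_j,e_i\},f_i]=h_ih_j-\epsilon b_{ij}q\quad(j\in I).
\end{equation}
The degree-zero relations hold by Proposition~\ref{prop:classical}. We check \eqref{F1} and \eqref{F2} at each vertex $j$. If $j\notin\{i-1,i,i+1\}$, then $q$ commutes with $e_j,f_j$ and $t'_j=t_j$, so nothing changes.

\smallskip
\emph{The vertex $j=i$.} By \eqref{eq:q},
\begin{equation}\label{eq:at-i}
[t'_\lambda,e_i]=(\lambda,\alpha_i)\bigl(\dot e_i-\tfrac\hbar2\{h_i,e_i\}\bigr).
\end{equation}
This formula and its opposite give \eqref{F1}. Since $t'_\lambda$ commutes with $[e_i,f_i]$, we have $[[t'_\lambda,e'_i],f'_i]=\epsilon[[t'_\lambda,f_i],e_i]=[[t'_\lambda,e_i],f_i]$. By \eqref{eq:at-i} and \eqref{eq:q}, this equals
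\[
(\lambda,\alpha_i)\bigl(t_i+\hbar b_{ii}q-\tfrac\hbar2h_i^2\bigr)
=(\lambda,\alpha'_i)\bigl(t'_i+\tfrac\hbar2(h'_i)^2\bigr),
\]
which is \eqref{F2}.

\smallskip
\emph{A neighbor $j$ of $i$.} Put $b=b_{ij}$. Up to a common sign, which does not affect the conditions, $e'_j$ and $f'_j$ are
\begin{equation}\label{eq:EF}
E=[e_i,e_j],\qquad F=-b[f_j,f_i].
\end{equation}
By \eqref{eq:E}, $[q,E]=-be_ie_j+\frac b2E=-\frac b2\{e_i,e_j\}$. Together with \eqref{eq:xx-one}, this gives
\begin{equation}\label{eq:at-j}
\begin{aligned}
[t'_\lambda,E]&=(\lambda,\alpha_i)\bigl([\dot e_i,e_j]-\tfrac\hbar2b\{e_i,e_j\}\bigr)+(\lambda,\alpha_j)[e_i,\dot e_j]\\
&=(\lambda,\alpha'_j)[e_i,\dot e_j].
\end{aligned}
\end{equation}
This formula and its opposite give \eqref{F1}. By the Jacobi identity, \eqref{eq:mixed-one}, \eqref{eq:h1e}, and \eqref{eq:q},
\begin{align*}
[[e_i,\dot e_j],F]&=-b[[e_i,h_{j,1}],f_i]+h_{j,1}
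=\bigl[\dot e_i+\tfrac\hbar2\{h_j,e_i\},f_i\bigr]+h_{j,1}\\
&=t_i+t_j-\hbar\epsilon bq+\tfrac\hbar2(h_i+h_j)^2.
\end{align*}
Since $(\alpha'_j,\alpha_i)=-\epsilon b$, the last expression is $t'_j+\frac\hbar2(h'_j)^2$. This proves \eqref{F2}.

\smallskip
The reflected frame has $q'_i=\frac\epsilon2\{e_i,f_i\}=q$ and $\alpha'_i=-\alpha_i$, so a second reflection removes the correction in \eqref{eq:new-t}. Finally, $[t_\lambda,q]$ is $(\lambda,\alpha_i)$ times an element independent of $\lambda$. The two cross terms in $[t'_\lambda,t'_\mu]$ therefore cancel.
\end{proof}

\subsection{The reflection isomorphisms}
\begin{theorem}\label{thm:reflection}
Let $i\in I$ and $p'=s_ip$. There is an isomorphism of $\C[\hbar]$-superalgebras $P_i:Y(p)\to Y(p')$ with the following values, where primes mark the generators of $Y(p')$, the signs $\sigma_a$ are those of $p$, and $r=0,1$:
\begin{align*}
h_\lambda&\mapsto h'_\lambda,&
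t_\lambda&\mapsto t'_\lambda-\tfrac\hbar2(\lambda,\alpha_i)\{f'_i,e'_i\},\\
e_i&\mapsto\sigma_{i+1}f'_i,&
f_i&\mapsto\sigma_ie'_i,\\
x^+_{i,1}&\mapsto\sigma_{i+1}\bigl(x^{\prime-}_{i,1}-\tfrac\hbar2\{h'_i,f'_i\}\bigr),&
x^-_{i,1}&\mapsto\sigma_i\bigl(x^{\prime+}_{i,1}-\tfrac\hbar2\{h'_i,e'_i\}\bigr),\\
x^+_{i-1,r}&\mapsto[x^{\prime+}_{i-1,r},e'_i],&
x^-_{i-1,r}&\mapsto\sigma_{i+1}[f'_i,x^{\prime-}_{i-1,r}],\\
x^+_{i+1,r}&\mapsto[e'_i,x^{\prime+}_{i+1,r}],&
x^-_{i+1,r}&\mapsto\sigma_i[x^{\prime-}_{i+1,r},f'_i],
\end{align*}
and $x^\pm_{j,r}\mapsto x^{\prime\pm}_{j,r}$ at the other vertices. Its inverse is the map $P_i$ attached to $p'$. Both maps preserve the filtration in which $x^\pm_{j,k}$ and $h_{j,k}$ have degree $k$ and $\hbar$ has degree zero.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reflection}, $r_i\FF_{p'}$ is a commutative frame of type $p$ in $Y(p')$. Proposition~\ref{prop:redundant} gives a homomorphism with $P_i(\FF_p)=r_i\FF_{p'}$. Homomorphisms commute with reflection of frames, so the composite of the maps attached to $p$ and $p'$ sends $\FF_p$ to $r_ir_i\FF_p=\FF_p$. The same holds in the other order. The table is read from \eqref{eq:classical-reflection}, \eqref{eq:new-t}, \eqref{eq:at-i}, \eqref{eq:at-j}, and their opposites, applied to $\FF_{p'}$.

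The elements $x^\pm_{j,k}$ and $h_{j,k}$ are polynomials in the frame of degree at most $k$ in the $t_\lambda$. The images of $e_j,f_j,h_j$ have filtration degree zero, and those of the $t_\lambda$ have degree at most one. This proves the last assertion.
\end{proof}

At an odd vertex, $\sigma_{i+1}=-\sigma_i$ and $h'_i$ commutes with $e'_i,f'_i$. The formula for $t_\lambda$ becomes
\[
t_i\mapsto-t'_i,\qquad t_j\mapsto t'_j+t'_i+\tfrac\hbar2b_{ji}\{e'_i,f'_i\}\quad(j=i\pm1).
\]
Thus the odd case of Theorem~\ref{thm:reflection} is exactly \cite[Theorem~6.2]{VS}, the affine vertex $i=0$ included.

\section{The action of the reflection groupoid}\label{sec:groupoid}
The affine Coxeter group $W_{\mathrm{aff}}$ of type $\widetilde A_{N-1}$ permutes the positions in $I$, and so acts on parity sequences and on $\mathcal D=\{\pm1\}^I/\{\pm(1,\ldots,1)\}$. Following \cite{VS}, we let $\mathcal D$ fix every parity sequence and call the action groupoid of $\mathcal D\rtimes W_{\mathrm{aff}}$ the \emph{extended reflection groupoid}. To the sign change at position $a$ we attach the automorphism $D_a$ of $Y(p)$ that multiplies elements of weight $\sum n_j\alpha_j$ by $(-1)^{n_a-n_{a-1}}$. In a composition, each map is the one attached to the parity sequence reached at that point.

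\subsection{Coxeter relations}
\begin{theorem}\label{thm:groupoid}
We have $P_iP_i=\mathrm{Id}$, $P_iP_j=P_jP_i$ for nonadjacent $i,j$, $P_iP_jP_i=P_jP_iP_j$ for adjacent $i,j$, and $P_iD_a=D_{s_i(a)}P_i$. Hence the $P_i$ and $D_a$ define an action of the extended reflection groupoid on the algebras $Y(p)$.
\end{theorem}

\begin{proof}
The first relation is already proved. The next two follow from the same relations for the operations $r_i$ on frames. By Proposition~\ref{prop:classical}, only the $t_\lambda$ need attention. For distinct nonadjacent vertices, both orders add $\hbar(\lambda,\alpha_i)q_i+\hbar(\lambda,\alpha_j)q_j$ to $t_\lambda$. For adjacent vertices, the successive reflections at $i,j,i$ add
\[
\hbar(\lambda,\alpha_i)q_i+\tfrac\hbar2(\lambda,\alpha_i+\alpha_j)\{F,E\}+\hbar(\lambda,\alpha_j)q_j,
\]
with $E,F$ as in \eqref{eq:EF}; the third term comes from the last assertion of Proposition~\ref{prop:classical}. Interchanging $i$ and $j$ multiplies $E$ and $F$ by the same sign, so this sum is symmetric.

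The map $P_i$ preserves weights, and \eqref{eq:coordinates} interchanges the differences $n_i-n_{i-1}$ and $n_{i+1}-n_i$. This gives the fourth relation. Finally, the $D_a$ are commuting involutions with product $\mathrm{Id}$.
\end{proof}

\subsection{The exponential lifts}
Put $T_i=P_i$ at an odd vertex and $T_i=D_{i+1}P_i$ at an even vertex. The next theorem identifies these maps with the lifts denoted $T_i$ in \cite{VS}. In particular, our $P_i$ agree with the maps defined there at even vertices too.

\begin{theorem}\label{thm:exponential}
If $i$ is even, then $\ad e_i$ and $\ad f_i$ are locally nilpotent on $Y(p)$, and
\[
T_i=\exp(\ad e_i)\exp(-\sigma_i\ad f_i)\exp(\ad e_i),\qquad T_i^2=D_iD_{i+1}.
\]
For all parities, the $T_i$ satisfy the last three relations of Theorem~\ref{thm:groupoid}.
\end{theorem}

\begin{proof}
Let $i$ be even. By the degree-zero relations and \eqref{eq:diagonal}, $(\ad e_i)^3$ kills every element of $\FF_p$, and likewise for $f_i$. So the $\mathfrak{sl}_2$-triple $(e_i,\sigma_ih_i,\sigma_if_i)$ acts integrably on $Y(p)$. Let $T$ be the product of the exponentials. It sends $e_i,f_i$ to $-\sigma_if_i,-\sigma_ie_i$, sends $e_j,f_j$ to $[e_i,e_j],\sigma_i[f_j,f_i]$ for $j=i\pm1$, and fixes the other $e_j,f_j$. These are the values of $D_{i+1}P_i$.

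Both maps fix $q_i$, and both fix $t_\lambda$ when $(\lambda,\alpha_i)=0$, since \eqref{eq:new-base} is now the orthogonal reflection in $\alpha_i$. It remains to compare them on $J=t_i+\frac\hbar2b_{ii}q_i$. Theorem~\ref{thm:reflection} gives $D_{i+1}P_i(J)=-J$. By \eqref{F2} and \eqref{eq:q}, $[\sigma_if_i,[e_i,J]]=2J$. On the zero weight space of the simple module of dimension $2k+1$, this operator has eigenvalue $k(k+1)$. Hence $J$ is a zero weight vector in a sum of adjoint modules, and $T(J)=-J$.

The other assertions are identities in $\mathcal D\rtimes W_{\mathrm{aff}}$. All are immediate except the braid relation, for which we count signs as in \cite{VS}. The element representing $T_i$ interchanges two entries and changes the sign of the one moving right exactly when their parities agree. Both braid words interchange each pair among three entries once, so they produce the same signs.
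\end{proof}

\section{The completed coproduct}\label{sec:coproduct}

\subsection{Root sums and completions}
We use one classical result: if $m,n\ge2$, $m\ne n$, and $(p_1,\ldots,p_N)=(0^m,1^n)$, then $\LL(p)\to\g$ is an isomorphism (\cite{Yamane}; see \cite[Proposition~2.4]{Ueda}). It follows for every $p$. Indeed, reflections at the vertices $1,\ldots,N-1$ connect $p$ with $(0^m,1^n)$. By Proposition~\ref{prop:classical} they induce isomorphisms of the algebras $\LL$, and in $\g$ they only reorder the basis of $\C^{m|n}$. We thus have a homomorphism $U(\g)\otimes\C[\hbar]\to Y=Y(p)$, and we use the same symbols for elements of $\g$ and their images.

The real roots are the weights of the $E_{ab}$ with $a\not\equiv b$; such a root is positive if $a<b$. The other weights of $\g$ lie in $\Z\delta$. For a real root $\beta$, choose $e_\beta\in\g_\beta$ and $f_\beta\in\g_{-\beta}$ with $[e_\beta,f_\beta]=h_\beta$. Equivalently, $(e_\beta,f_\beta)=1$ for the invariant form $(xz^r,yz^s)=\delta_{r+s,0}\operatorname{str}(xy)$. Put
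\[
\omega_\beta=f_\beta\otimes e_\beta,\qquad
\Omega_\lambda=\sum_{\beta>0\text{ real}}(\lambda,\beta)\,\omega_\beta,\qquad
\square a=a\otimes1+1\otimes a.
\]
The tensor $\omega_\beta$ does not depend on the choices. Including the imaginary roots would not change $\Omega_\lambda$, because $(\lambda,\delta)=0$.

Fix an additive map $\deg:Q\to\Z$ with $\deg\delta>0$; the standard loop grading is $\deg\alpha_j=\delta_{j0}$. It grades $Y$ and its tensor powers over $\C[\hbar]$. As in \cite{Ueda,VS}, the degreewise completion of a graded algebra $A=\bigoplus_kA(k)$ is
\[
\widehat A=\bigoplus_k\varprojlim_L\,A(k)\Big/\sum_{r>L}A(k-r)A(r).
\]
We calculate in the algebra $\mathcal R$ spanned by the formal series $\sum_{r\ge r_0}a_r$, where $a_r\in Y(k-r)\otimes Y(r)$ and $k$ is fixed in each series. Summation defines a homomorphism $\mathcal R\to\widehat{Y^{\otimes2}}$. Only finitely many positive roots have degree below a given bound, so $\Omega_\lambda\in\mathcal R$.

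\subsection{The coproduct frame and its reflections}
Let $\GG_p$ be the family in $\mathcal R$ formed by
\[
\square e_j,\qquad\square f_j,\qquad\square h_j,\qquad\tau_\lambda=\square t_\lambda-\hbar\Omega_\lambda.
\]
The first lemma below is the usual Casimir calculation, as in \cite{GNW}. The second is the comparison of root sums made in \cite{Kodera} for even vertices and in \cite{VS} for odd ones.

\begin{lemma}\label{lem:coproduct-frame}
The family $\GG_p$ is a frame.
\end{lemma}

\begin{proof}
The map $\square$ preserves brackets, and $\tau_\lambda$ has weight zero. It remains to check \eqref{F1} and \eqref{F2} at a vertex $j$. Let $C\in\mathcal R$ be the sum of the tensors $f\otimes e$ over dual bases of $\g_{-\beta}$ and $\g_\beta$, normalized by $(e,f)=1$, for all positive roots $\beta\ne\alpha_j$, real or imaginary. These $\g_\beta$ split into finite $\alpha_j$-strings, which are stable under $\ad e_j$ and $\ad f_j$, and the opposite strings are the dual modules. Hence $C$ commutes with $\square e_j$ and $\square f_j$. Now
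\[
\Omega_\lambda=[1\otimes h_\lambda,C]+(\lambda,\alpha_j)f_j\otimes e_j,
\]
which proves \eqref{F1}. Since $[f_j\otimes e_j,\square e_j]=-h_j\otimes e_j$, we also obtain
\begin{align*}
[[\Omega_\lambda,\square e_j],\square f_j]
&=(\lambda,\alpha_j)\bigl([1\otimes h_j,C]+b_{jj}f_j\otimes e_j-h_j\otimes h_j\bigr)\\
&=(\lambda,\alpha_j)\bigl(\Omega_{\alpha_j}-h_j\otimes h_j\bigr).
\end{align*}
This gives \eqref{F2}, because $(\square h_j)^2=\square(h_j^2)+2h_j\otimes h_j$.
\end{proof}

\begin{lemma}\label{lem:coproduct-reflection}
Identify $Y(s_ip)$ with $Y(p)$ through $P_i$, keeping the function $\deg$. Then $r_i\GG_p=\GG_{s_ip}$.
\end{lemma}

\begin{proof}
Under this identification $\FF_{s_ip}=r_i\FF_p$, so the assertion holds in degree zero. The isomorphism $\LL(p)\to\LL(s_ip)$ underlying $P_i$ preserves weights and the $h_\lambda$, and therefore each $\omega_\beta$. By \eqref{eq:matrix-units}, the new positive system differs from the old one only in containing $-\alpha_i$ instead of $\alpha_i$. Its root sum is thus
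\[
\Omega'_\lambda=\Omega_\lambda-(\lambda,\alpha_i)(\omega_{\alpha_i}+\omega_{-\alpha_i}),\qquad
\omega_{-\alpha_i}=\epsilon_ie_i\otimes f_i.
\]
On the other hand, $\frac12\{\square f_i,\square e_i\}=\square q_i+\omega_{\alpha_i}+\omega_{-\alpha_i}$. Hence \eqref{eq:new-t} gives $\tau'_\lambda=\square t'_\lambda-\hbar\Omega'_\lambda$.
\end{proof}

\subsection{The coproduct for every parity sequence}
\begin{theorem}\label{thm:coproduct}
For every $p$ there is a unique homomorphism $\Delta_p:Y\to\widehat{Y^{\otimes2}}$ such that
\[
\Delta_p(x)=\square x\quad(x\in\g),\qquad\Delta_p(t_\lambda)=\square t_\lambda-\hbar\Omega_\lambda.
\]
It is coassociative, and the augmentation that kills all generators is a counit in the completed sense. For every vertex $i$,
\[
(P_i\widehat\otimes P_i)\Delta_p=\Delta_{s_ip}P_i,
\]
where both completions are formed with the same function $\deg$ on $Q$.
\end{theorem}

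\begin{proof}
By Lemma~\ref{lem:coproduct-frame} and Proposition~\ref{prop:redundant}, existence and uniqueness follow once $K=[\tau_\lambda,\tau_\mu]$ is shown to vanish in $\mathcal R$. Write $K=\sum_{\gamma\in Q}K_\gamma$, where $K_\gamma\in Y_{-\gamma}\otimes Y_\gamma$ and the subscripts denote weights. Suppose that $K_\gamma\ne0$.

Since $[\square t_\lambda,\square t_\mu]=0$, the weight $\gamma=\sum n_j\alpha_j$ is a sum of one or two positive real roots. In particular, its height $\sum n_j$ is positive. By \eqref{eq:invariance} and Lemma~\ref{lem:coproduct-reflection}, every base obtained by successive reflections gives the same element $K$. So $\gamma$ has positive height in every such base.

We now use the descent familiar from the theory of imaginary roots \cite[Chapter~5]{Kac}. Take a base in which the height of $\gamma$ is least. If the coordinates $n_j$ in this base were not all equal, some vertex with the largest coordinate would have a neighbor with a smaller one. By \eqref{eq:coordinates}, reflection at that vertex would lower the height. Hence $\gamma\in\Z\delta$.

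Since $\gamma$ is not a real root, only the term $\hbar^2[\Omega_\lambda,\Omega_\mu]$ contributes to $K_\gamma$:
\[
K_\gamma=\hbar^2\sum_{\beta+\beta'=\gamma}(\lambda,\beta)(\mu,\beta')\,[\omega_\beta,\omega_{\beta'}].
\]
This is a finite sum over pairs of positive real roots. As $\gamma$ is orthogonal to $V$, the coefficient is symmetric in $\beta,\beta'$. The bracket of the even tensors $\omega_\beta,\omega_{\beta'}$ is antisymmetric. Thus $K_\gamma=0$, a contradiction, and $K=0$.

A degree-preserving homomorphism $A\to\widehat B$ maps $A(k-r)A(r)$ into the closure of $B(k-r)B(r)$, so it extends continuously to $\widehat A$. This applies to $\Delta_p\otimes\mathrm{Id}$, $\mathrm{Id}\otimes\Delta_p$, $P_i\otimes P_i$, and the augmentation in either factor. The two iterated coproducts agree on $\g$. Since the tensor factors of each $\omega_\beta$ are primitive, both send $t_\lambda$ to
\[
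(t_\lambda)_1+(t_\lambda)_2+(t_\lambda)_3-\hbar\bigl((\Omega_\lambda)_{12}+(\Omega_\lambda)_{13}+(\Omega_\lambda)_{23}\bigr),
\]
where the subscripts indicate tensor positions. This proves coassociativity. The augmentation in either factor kills $\Omega_\lambda$, so its composite with $\Delta_p$ is the canonical map $Y\to\widehat Y$.

Finally, under the identification of Lemma~\ref{lem:coproduct-reflection}, $\Delta_p$ sends $\FF_{s_ip}=r_i\FF_p$ to $r_i\GG_p=\GG_{s_ip}$. It therefore coincides with $\Delta_{s_ip}$.
\end{proof}

For $i\ne0$, the standard loop grading of $Y(p)$ corresponds to that of $Y(s_ip)$. For $i=0$, it gives degree $-1$ to $\alpha'_0$, degree $1$ to $\alpha'_{\pm1}$, and degree $0$ to the other simple roots. This is the grading called physical in \cite{VS}, so Theorem~\ref{thm:coproduct} includes the comparison made there at the affine vertex.

\end{document}
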